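# Polynomial potentials for $k$-total reward games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boros, Elbassioni, Gurvich and Makino proved that every $k$-total reward game has a saddle point in uniformly optimal pure stationary strategies. We prove this by extracting one coefficient from the discounted optimality equation and telescoping. The proof uses only the contraction principle and the Laurent expansion of a rational function. It gives one pair of strategies that works for all $k$ and is optimal up to an additive constant at every finite horizon. It also applies to games with chance moves.

## 1. The theorem

Let $G=(V,E)$ be a finite digraph in which every vertex has an outgoing arc, with rewards $r:E\to\mathbb R$. Each vertex belongs to Max or to Min, and its owner chooses the next arc. A *play* from $v_0$ is an infinite walk with arcs $e_t=(v_{t-1},v_t)$. Its reward sequence is $a_t=r(e_t)$, $t\ge1$.

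Let $Ma=(a_1,a_1+a_2,\dots)$. For an integer $k\ge0$, the *$k$-total reward* is
$$
\phi^{(k)}(a)=\liminf_{T\to\infty}\frac{S^k_T(a)}{T}\in[-\infty,+\infty],
$$
where
$$
S^k_T(a)=\sum_{t=1}^T(M^ka)_t=\sum_{t=1}^T\binom{T-t+k}{k}a_t. \tag{1}
$$
The last equality holds because $a_t$ is counted once for each chain $t\le t_1\le\dots\le t_k\le T$.

Strategies may use the history and may randomize. As in [1], Min pays Max $\phi^{(k)}$ of the sequence of expected rewards. A *saddle point* is a pair of strategies from which neither player can profitably deviate.

A *positional* (pure stationary) strategy chooses one outgoing arc at each vertex of its player. It *allows* these arcs and all arcs leaving the opponent's vertices. A play *follows* the strategy if it uses only allowed arcs.

**Theorem 1.** *There are positional strategies $\sigma$ of Max and $\tau$ of Min with the following property. For every $k\ge0$ there are polynomials $P_v$ $(v\in V)$ and a constant $C$ such that, for all $v$ and all $T\ge1$,*
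$$
\begin{aligned}
S^k_T&\ge P_v(T)-C&&\text{on every play from $v$ that follows $\sigma$,}\\
S^k_T&\le P_v(T)+C&&\text{on every play from $v$ that follows $\tau$.}
\end{aligned}\tag{2}
$$
*Consequently, for every $k$ and every initial vertex $v$, the pair $(\sigma,\tau)$ is a saddle point among all strategies, with value $\lim_{T\to\infty}P_v(T)/T$.*

The last sentence contains the main theorem of [1], including the case of infinite values.

## 2. Previous work and what is new

The case $k=0$ is mean payoff, settled by Gillette, Liggett and Lippman, and Ehrenfeucht and Mycielski [2–4]. The case $k=1$ is the total reward of Thuijsman and Vrieze [5]. It was settled for perfect-information games with chance moves in [6]. I know two routes to general $k$.

**The proof in [1]** first finds a saddle point among positional strategies, by a quantitative comparison with discounted rewards. To handle arbitrary deviations, it develops binomial identities for deleting a segment of a sequence and decomposes a play into lassos. It then estimates "good" and "bad" lassos, with separate arguments for finite and infinite values.

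**Sensitive optimality** for Markov decision processes, developed by Blackwell, Miller and Veinott [7–9], gives another route. Sladký [10] proved that the sensitive discount criteria are equivalent to criteria based on iterated partial sums. One can apply his theorem to each side of a pair that is optimal for all discount factors near 1. The difficulty then lies in that theorem. Its proof uses the nested optimality equations for the Laurent coefficients of the value, together with an identity expressing iterated sums through their residuals.

**What is new** here is the proof. A single linear map, (4) below, turns discounting into a time shift and preserves eventual signs. It therefore converts discounted values directly into polynomial potentials, and one telescoping sum finishes the argument for both players. There is no decomposition of plays, no hierarchy of optimality equations, no induction on $k$, and no case distinction between finite and infinite values.

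Several ideas are borrowed. Step 1 is Shapley's contraction [11] with Blackwell's finiteness argument [7]. Expanding in the interest rate and using the first nonzero coefficient comes from [8–10]. Potentials are standard for mean payoff games [12]. Apart from [1], the literature is cited from memory, and my comparison is with the proofs I know. None of these results is assumed below.

Section 3 is the whole proof of Theorem 1. Sections 4 and 5 add chance moves and recover the other theorems of [1].

## 3. Proof of Theorem 1

### Step 1: choose the strategies

Fix an interest rate $x>0$ and consider the equations
$$
f_u=\frac1{1+x}\ \operatorname*{opt}_{e=(u,v)}\bigl(r(e)+f_v\bigr)\qquad(u\in V),
$$
where opt is max at Max's vertices and min at Min's. The right side is a contraction of $\mathbb R^V$ in the maximum norm, so there is a unique solution. Choosing at each vertex an arc that attains the optimum gives a pair of positional strategies. There are finitely many pairs, so one pair $(\sigma,\tau)$ is obtained along a sequence of rates $x_i\downarrow0$.

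Put $F_v(x)=\sum_{t\ge1}a_t(1+x)^{-t}$, where $a$ is the reward sequence of the play of $(\sigma,\tau)$ from $v$. Since $a$ is eventually periodic, $F_v$ is a rational function. Iterating the equations along this play shows that their solution for $x=x_i$ is $f_v=F_v(x_i)$. Hence, for an arc $e=(u,v)$, the rational function
$$
D_e(x)=r(e)+F_v(x)-(1+x)F_u(x) \tag{3}
$$
is nonnegative at every $x_i$ if $\sigma$ allows $e$, and nonpositive at every $x_i$ if $\tau$ allows $e$.

### Step 2: extract a coefficient

Fix $k$. A rational function $f$ has a Laurent expansion $\sum_j c_jx^j$ at $0$, with finitely many negative powers. For integers $m\ge0$, define
$$
\widehat f(m)=\text{the coefficient of $x^k$ in }(1+x)^{m+k}f(x)=\sum_{j\le k}c_j\binom{m+k}{k-j}. \tag{4}
$$
This is a polynomial in $m$, and it depends linearly on $f$.

*If $f(x_i)\ge0$ for all $i$, then $\widehat f(m)\ge0$ for all large $m$.* This is trivial if all the $c_j$ in (4) vanish. Otherwise the first nonzero $c_j$ is positive, because it determines the sign of $f$ just to the right of $0$. In (4), it multiplies the binomial of highest degree in $m$, which proves the claim.

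Set $P_v=\widehat{F_v}$ and $d_e=\widehat{D_e}$. Multiplying $f$ by $1+x$ replaces $m$ by $m+1$ in (4), so (3) becomes
$$
d_e(m)=\binom{m+k}{k}r(e)+P_v(m)-P_u(m+1). \tag{5}
$$
By the claim, applied to $\pm D_e$, there is an $m_0$ such that for all $m\ge m_0$,
$$
d_e(m)\ge0\ \text{ if $\sigma$ allows $e$},\qquad d_e(m)\le0\ \text{ if $\tau$ allows $e$}.
$$

### Step 3: telescope

Along any play, sum (5) with $e=e_t$ and $m=T-t$, for $t=1,\dots,T$. By (1),
$$
S^k_T=P_{v_0}(T)-P_{v_T}(0)+\sum_{t=1}^T d_{e_t}(T-t). \tag{6}
$$
The summands with $T-t\ge m_0$ are nonnegative if the play follows $\sigma$, and nonpositive if it follows $\tau$. This proves (2), with
$$
C=\max_v|P_v(0)|+\sum_{0\le m<m_0}\max_e|d_e(m)|.
$$

Since $S^k_T$ is linear in the rewards, (2) also holds for the expected rewards against any randomized opponent. Since $P_v$ is a polynomial, $g(v)=\lim P_v(T)/T$ exists in $[-\infty,+\infty]$. Dividing (2) by $T$ shows that $\sigma$ guarantees a payoff of at least $g(v)$, and $\tau$ a payoff of at most $g(v)$. Thus $(\sigma,\tau)$ is a saddle point. ∎

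## 4. Best responses and chance moves

**Corollary 2** ([1, Theorem 2]). *Against any positional strategy, the opponent has a positional response that is best among all strategies, from every initial vertex.*

*Proof.* Delete the arcs that the given strategy does not allow, and apply Theorem 1. ∎

The uniformity in time proved in [1] also follows. Suppose that Max responds. In the reduced game, every response satisfies $S^k_T/T\le(P_v(T)+C)/T$, a bound independent of the response. If $g(v)$ is finite, this bound is $g(v)+O(1/T)$. If $g(v)=-\infty$, it tends to $-\infty$ at least linearly in $T$.

Because (2) holds play by play, we may also replace $\liminf$ by $\limsup$ for either player, or take the expectation after the limit whenever it is defined.

Now allow chance moves. Each vertex $u$ has a finite nonempty set of actions. An action $e$ pays $r(e)$ and leads to $v$ with probability $p(v\mid e)$. For $k>1$, the existence of a positional saddle point in this model is posed as an open question in [1].

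**Theorem 3.** *Theorem 1 holds with chance moves, with (2) read as bounds on $\mathbb E S^k_T$ against every strategy of the opponent.*

*Proof.* Throughout Section 3, replace each quantity evaluated at the head of $e$ by its average under $p(\cdot\mid e)$.

In Step 1, the map is still a contraction. Put $F(x)=((1+x)I-Q)^{-1}\rho$, where $Q$ and $\rho$ are the transition matrix and reward vector of $(\sigma,\tau)$. The inverse exists for $x>0$ because $Q$ is stochastic. The vector $F$ is rational by Cramer's rule, and it equals the solution of the equations at each $x_i$.

Step 2 is unchanged. In Step 3, identity (6) holds in expectation, because
$$
\mathbb E\,P_{v_t}(m)=\mathbb E\sum_vp(v\mid e_t)P_v(m).
$$
The rest is unchanged. ∎

## 5. The discount threshold and the embedding

We return to deterministic games and prove the two remaining theorems of [1]. Neither is needed for Theorem 1. The threshold argument condenses the one in [1], which builds on Zwick and Paterson [13]. The embedding argument replaces the binomial identities of [1] by the substitution $\beta\mapsto\beta^2$.

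For $0<\beta<1$, let $\phi_\beta(a)=(1-\beta)\sum_{t\ge1}\beta^{t-1}a_t$. For sequences of polynomial growth, exchanging the order of summation gives
$$
\phi_\beta(a)=(1-\beta)\phi_\beta(Ma). \tag{7}
$$
Call $a$ a *$(p,q)$-lasso*, where $p\ge0$ and $q\ge1$, if $a_{t+q}=a_t$ for all $t>p$. Its *mean* is its average over a period. A positional pair generates a lasso with $p+q\le|V|$ whose first $p+q$ terms are the rewards of distinct arcs.

**Lemma 4.** *Let $a$ be a $(p,q)$-lasso with $p+q\le n$ and $\|a\|_\infty\le R$. Suppose that $\phi^{(i)}(a)=0$ for all $i<j$, and put $\mu=\phi^{(j)}(a)$. Then:*

*(a) $q\mu=\sum_{t\le p+q}c_ta_t$ for some integers $0\le c_t\le n^j$.*

*(b) $|(1-\beta)^{-j}\phi_\beta(a)-\mu|\le2(1-\beta)n^{j+1}R$.*

*(c) If $\mu\ne0$, then $\phi^{(k)}(a)=\operatorname{sign}(\mu)\cdot\infty$ for all $k>j$.*

*Proof.* If $y$ is a $(p,q)$-lasso of mean zero, then $My$ is again a $(p,q)$-lasso, and so $\|My\|_\infty\le n\|y\|_\infty$. Applying this $j$ times shows that $b=M^ja$ is a $(p,q)$-lasso bounded by $n^jR$. Its mean is $\mu$.

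Thus $q\mu=S^j_{p+q}(a)-S^j_p(a)$. Part (a) follows from (1) and $\binom{n-1+j}{j}\le n^j$.

The lasso $b-\mu$ has mean zero and is bounded by $2n^jR$. By (7),
$$
|(1-\beta)^{-j}\phi_\beta(a)-\mu|=|\phi_\beta(b-\mu)|=(1-\beta)\,|\phi_\beta(M(b-\mu))|\le2(1-\beta)n^{j+1}R,
$$
which is (b).

If $\mu\neq0$, then $Mb$ tends to $\operatorname{sign}(\mu)\cdot\infty$. So do its iterated partial sums and their averages, which gives (c). ∎

Let $n=|V|$ and $R=\max_e|r(e)|$, and exclude the trivial case $R=0$. Let $\epsilon$ be the least positive value of $|\sum_ec_er(e)|$ over integers $|c_e|\le n^{k+1}$.

**Theorem 5** ([1, Theorem 1]). *If $0<1-\beta<\epsilon/(4n^{k+3}R)$, then every positional pair that is a saddle point for $\phi_\beta$ from all vertices is a saddle point for $\phi^{(k)}$ from all vertices.*

*Proof.* By Corollary 2, only positional deviations matter. It therefore suffices to show that $\phi^{(k)}(a)>\phi^{(k)}(b)$ implies $\phi_\beta(a)>\phi_\beta(b)$ for lassos $a,b$ generated by positional pairs.

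Take the least $j\le k$ for which $\mu=\phi^{(j)}(a)$ and $\nu=\phi^{(j)}(b)$ are not both zero. Then $\mu>\nu$: for $j=k$ this is the hypothesis, and for $j<k$ part (c) forces $\mu\ge0\ge\nu$.

Let $q,q'$ be the two cycle lengths. By (a), $qq'(\mu-\nu)$ is the difference of two integer combinations of arc rewards with coefficients in $[0,n^{j+1}]$. Hence $\mu-\nu\ge\epsilon/n^2$. The error in (b) is less than $\epsilon/(2n^2)$ for each lasso, so $\phi_\beta(a)>\phi_\beta(b)$. ∎

**Theorem 6** ([1, Theorem 3]). *If $a$ is a lasso and $a'=(a_1,-a_1,a_2,-a_2,\dots)$, then $\phi^{(k+1)}(a')=2^{k-1}\phi^{(k)}(a)$.*

*Proof.* Apply (b) and (c) with the least $j\le k$ such that $\phi^{(j)}(a)\ne0$, or with $j=k$ if there is none. This gives, for every lasso and every $k$,
$$
\phi^{(k)}(a)=\lim_{\beta\uparrow1}(1-\beta)^{-k}\phi_\beta(a).
$$
The sequence $a'$ is a lasso, and pairing its terms gives $\phi_\beta(a')=\frac{1-\beta}{1+\beta}\phi_{\beta^2}(a)$. Therefore
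$$
\frac{\phi_\beta(a')}{(1-\beta)^{k+1}}=(1+\beta)^{k-1}\,\frac{\phi_{\beta^2}(a)}{(1-\beta^2)^k}.
$$
Let $\beta\uparrow1$. ∎

To embed a $k$-total game in a $(k+1)$-total game, subdivide each arc $e$ into two arcs with rewards $r(e)$ and $-r(e)$, as in [1]. From each original vertex, the payoff of every positional pair is multiplied by $2^{k-1}$. By Corollary 2, the two games have the same positional saddle points from those vertices.
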